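\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title[Low-lying zeros of cubic and quartic $L$-functions]{Unconditional one level density of low-lying zeros of cubic and quartic Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, without any hypothesis, that the low-lying zeros of cubic and of quartic Dirichlet $L$-functions have the unitary one level density for test functions whose Fourier transforms are supported in $(-6/7,6/7)$ if the conductors are weighted smoothly, and in $(-5/6,5/6)$ if they are cut off sharply. Gao and Zhao obtained the interval $(-3/7,3/7)$.
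\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

N. Katz and P. Sarnak \cite{KS} conjectured that the zeros close to $s=1/2$ in a natural family of $L$-functions are modelled by one of the classical compact groups. For Dirichlet characters of a fixed order greater than two, the expected group is the unitary group. We test this prediction for the orders $3$ and $4$, without assuming the generalized Riemann hypothesis (GRH).

Let $f$ be an even Schwartz function whose Fourier transform $\hat f$ has compact support, so that $f$ extends to an entire function. For a primitive Dirichlet character $\chi$ of conductor $q_\chi\asymp X$, put
\[
S(\chi,f)=\sum_{\gamma} f\left(\frac{\gamma\log X}{2\pi}\right),
\]
where $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,\chi)$, with multiplicity. The numbers $\gamma$ need not be real. Let $\FF_3$ be the set of primitive cubic characters of conductor prime to $3$. Let $\FF_4$ be the set of primitive quartic characters of odd conductor whose squares remain primitive. These are the two families parametrized in \cite[Section 2]{GZ}.

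P. Gao and L. Zhao \cite[Theorems 1.2 and 1.4]{GZ} proved that the mean of $S(\chi,f)$ over $X\le q_\chi\le 2X$ in either family tends to $\int_\mr f$ when $\hat f$ is supported in $(-3/7,3/7)$. Under GRH, P. J. Cho and J. Park \cite{CP} and P. Meisner \cite{Me} reached $(-1,1)$ for cubic characters, and \cite{Me} also has a weaker unconditional result. For a smooth weight, the best unconditional interval that we can extract from the literature is $(-2/3,2/3)$. It comes from inserting the second moment bound of S. Baier and M. P. Young \cite[Theorem 1.3]{BY} into the explicit formula. For the related Hecke $L$-functions over $\mathbb{Q}(\sqrt{-3})$, and for a discussion of the barrier at $(-1,1)$, see C. David and A. M. G\"ulo\u{g}lu \cite{DG}.

Our first result doubles the interval of Gao and Zhao.

\begin{theorem}\label{smooththm}
Let $\ell\in\{3,4\}$. Let $\Phi$ be a fixed non-negative smooth function of compact support in $(0,\infty)$, not identically zero. If $f$ is an even Schwartz function and $\hat f$ has compact support in $(-6/7,6/7)$, then
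\[
\Bigg(\sum_{\chi\in\FF_\ell}\Phi\left(\frac{q_\chi}{X}\right)\Bigg)^{-1}
\sum_{\chi\in\FF_\ell}\Phi\left(\frac{q_\chi}{X}\right)S(\chi,f)
=\int_\mr f(x)\,\dif x+O\left(\frac1{\log X}\right).
\]
\end{theorem}

Without GRH a single $S(\chi,f)$ might be as large as a power of $X$, so removing the weight is not a formality. For the unweighted averages of \cite{GZ} we prove the following.

\begin{theorem}\label{sharpthm}
Let $\ell\in\{3,4\}$, and let $\FF_\ell(X)$ be the set of $\chi\in\FF_\ell$ with $X\le q_\chi\le 2X$. If $f$ is an even Schwartz function and $\hat f$ has compact support in $(-5/6,5/6)$, then
\[
\frac1{\#\FF_\ell(X)}\sum_{\chi\in\FF_\ell(X)}S(\chi,f)=\int_\mr f(x)\,\dif x+O\left(\frac1{\log X}\right).
\]
\end{theorem}

We do not reach the interval $(-1,1)$ that GRH gives. The obstacle is described in Section \ref{notes}.

The proofs run as follows. The explicit formula leads to sums of residue symbols $(\frac pn)_\ell$ over rational primes $p\le P$ and over $n\in\mz[e^{2\pi i/\ell}]$. Poisson summation reduces us to $n$ of norm at most $P$. Vaughan's identity then splits the sum over $p$ into products of three Dirichlet polynomials, which we estimate by H\"older's inequality. For long polynomials we use the large sieve inequalities of \cite{BY,GZ2}.

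For short polynomials we need a stronger inequality. The symbol $(\frac np)_\ell$ depends only on the point of $\mathbb{P}^1(\mathbb{F}_p)$ defined by $n$, and in Lemma \ref{projective} we prove a large sieve for such functions. Its closest relative is Young's large sieve for rationals ordered by height \cite{Y}, which was proved recursively. We argue directly, by choosing the weight in the divisor identity of W. Duke, J. Friedlander and H. Iwaniec \cite{DFI} so that the resulting kernels are positive semidefinite. We then amplify by $\ell$-th powers of primes. This device is borrowed from X. Li \cite{Li}, who used squares of primes, building on D. R. Heath-Brown \cite{HB1}.

\subsection{Notations}
We write $e(z)=e^{2\pi iz}$ and $\hat f(u)=\int_\mr f(x)e(-xu)\,\dif x$. The letter $p$ denotes a rational prime and $m$ a positive integer. A star on a sum restricts it to square-free $m$ prime to $\ell$. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\eps$, $f$ and $\Phi$. We write $\|a\|^2=\sum|a_m|^2$.

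\section{Preliminaries}

From now on $\Phi$ is either the weight of Theorem \ref{smooththm} or the indicator function of $[1,2]$. We put
\begin{equation}\label{Vdef}
V(m)=\hat f\left(\frac{\log m}{\log X}\right)=\int_\mr f(x)\,m^{-2\pi ix/\log X}\,\dif x .
\end{equation}

\subsection{The Explicit Formula}
The following is standard; see \cite[Section 2]{GZ} or \cite[Theorem 5.12]{IK}.

\begin{lemma}\label{explicit}
If $\chi$ is primitive and $q_\chi\asymp X$, then
\[
S(\chi,f)=\int_\mr f(x)\,\dif x-\frac1{\log X}\sum_{j=1}^{2}\sum_{p\nmid\ell}\frac{\log p}{p^{j/2}}V(p^j)\big(\chi(p^j)+\overline\chi(p^j)\big)+O\left(\frac1{\log X}\right).
\]
\end{lemma}

\subsection{Cubic and quartic characters}\label{characters}
We refer to \cite[Chapter 9]{IR} for the properties of residue symbols. Let $\theta=e(1/\ell)$ and $\OO=\mz[\theta]$, with norm $N$. An element is \emph{primary} if it is $1$ modulo $3$ when $\ell=3$, or $1$ modulo $(1+i)^3$ when $\ell=4$. It is \emph{primitive} if no rational prime divides it. Let $\NN$ be the set of primary elements of square-free norm. For primary $n$ and any $k\in\OO$, put
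\[
\chi_n(m)=\left(\frac mn\right)_\ell,\qquad \psi_m(k)=\left(\frac km\right)_\ell,
\]
with the convention that $\psi_m=0$ if $(m,\ell)>1$. The map $n\mapsto\chi_n$ is a bijection from $\NN\setminus\{1\}$ to $\FF_\ell$, and $\chi_n$ has conductor $N(n)$; see \cite[Section 2]{BY} and \cite[Section 2]{GZ}.

For primary $n$ and $(m,\ell)=1$, the reciprocity laws give
\begin{equation}\label{recip}
\chi_n(m)=\pm\psi_m(n),
\end{equation}
where the sign depends only on $m$ and $n$ modulo $\ell$. Together with the supplementary laws, they show that $m\mapsto\psi_m(k)$ is a Dirichlet character modulo $\ell^2N(k)$ for each $k\ne0$.

For $p\nmid\ell$, the character $\psi_p$ of $(\OO/p\OO)^*$ has order $\ell$ and is trivial on rational integers prime to $p$. Identifying $\OO$ with $\mz^2$ by the basis $1,\theta$, we conclude that
\begin{equation}\label{meanzero}
\psi_p\text{ defines a function on }\mathbb{P}^1(\mathbb{F}_p)\text{ with mean zero and }|\psi_p|\le1 .
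\end{equation}

Let $\HH$ be the set of non-zero $h\in\OO$ such that $p^2\mid N(h)$ whenever $p\mid N(h)$ and $p\nmid\ell$. Every non-zero $k\in\OO$ can be written as $k=hn$ with $h\in\HH$ and $n\in\NN$. Comparison with an Euler product gives
\begin{equation}\label{Hsum}
\sum_{h\in\HH,\ N(h)\le Z}N(h)^{-1/2}\ll Z^\eps .
\end{equation}

On primary elements, write $\one_{\NN}(n)=\sum_{d\mid n}\lambda(d)$ with $d$ primary. The function $\lambda$ is multiplicative. Its generating polynomial is $1-x$ at an inert prime, and
\[
(1+x+y)(1-x)(1-y)=1-x^2-xy-y^2+x^2y+xy^2
\]
at a pair of conjugate split primes. Hence $|\lambda|\le1$ and $\lambda$ is supported on $\HH$. If $\lambda(d)\neq0$, then $\chi_d$ is a Dirichlet character to the modulus $\prod_{p\mid N(d)}p\le N(d)^{1/2}$. We have
\begin{equation}\label{sieve}
\sum_{n\in\NN}\Phi\left(\frac{N(n)}X\right)\chi_n(m)=\sum_{N(d)\ll X}\lambda(d)\chi_d(m)\sum_{n\text{ primary}}\Phi\left(\frac{N(dn)}{X}\right)\chi_n(m).
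\end{equation}

\begin{lemma}\label{count}
There is a constant $c=c(\ell,\Phi)>0$ such that, for $p\nmid\ell$,
\[
\sum_{n\in\NN}\Phi\left(\frac{N(n)}X\right)=cX+O(X^{1/2+\eps}),\qquad
\sum_{n\in\NN}\Phi\left(\frac{N(n)}X\right)\chi_n(p^2)\ll pX^{1/2+\eps}.
\]
\end{lemma}

\begin{proof}
Put $Q=X/N(d)$. For $m=1$, the inner sum in \eqref{sieve} is $c'Q+O(Q^{1/2})$ with $c'>0$, and $\sum_d\lambda(d)/N(d)>0$. For $m=p^2$, the function $\one_{n\text{ primary}}\,\psi_p(n)^2$ is periodic modulo $\ell p$ and has mean zero. Tiling the plane by period cells shows that the inner sum is $O(pQ^{1/2})$. In both cases we finish with \eqref{Hsum}.
\end{proof}

\subsection{Poisson Summation}
Let $T\ge1$. We call $W$ a \emph{weight of scale $T$} if it is smooth, is supported in a fixed compact subset of $(0,\infty)$, and satisfies $\int|W^{(j)}|\ll_jT^{j-1}$ for all $j\ge1$.

\begin{lemma}\label{poisson}
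Let $r>1$ be square-free and prime to $\ell$, and let $\psi$ be a product over $p\mid r$ of factors $\psi_p$ or $\overline{\psi}_p$. Let $F$ be a function on $\OO/\ell\OO$ with $|F|\le1$, and let $W$ be a weight of scale $T$. Suppose that $Q\ge1$, $Z\ge\max(r,T,Q)$ and $K\ge Z^\eps r^2T^2/Q$. Then
\begin{multline*}
\sum_{n\in\OO}F(n)\psi(n)W\left(\frac{N(n)}Q\right)\\
=Q^{1/2}\int_\mr\omega(t)\left(\frac{r^2}{Q}\right)^{it}\sum_{0<N(k)\le K}\frac{F_r(k)\psi(k)}{N(k)^{1/2+it}}\,\dif t+O(Z^{-10}).
\end{multline*}
Here $F_r$ is a bounded function depending only on $F$ and on $r$ modulo $\ell$. The function $\omega$ depends only on $W$ and $\ell$, and $\omega(t)\ll_A(1+|t|)^{-1}(1+|t|/T)^{-A}$ for all $A\ge0$.
\end{lemma}

\begin{proof}
The lattice $\OO$ is self-dual for the determinant pairing $\langle k,n\rangle=\Im(\overline kn)/\Im\theta$. Grouping the non-zero classes modulo $p$ into lines and using \eqref{meanzero}, we find that
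\[
\sum_{n\bmod p}\psi_p(n)e\left(\frac{\langle k,n\rangle}p\right)=\sum_{z\in\mathbb{P}^1(\mathbb{F}_p)}\psi_p(z)(p\one_{k\in z}-1)=p\,\psi_p(k).
\]
The same holds for $\overline\psi_p$. Put $F_r(k)=\sum_{n\bmod\ell}F(rn)e(\langle k,n\rangle/\ell)$ and $c_0=\pi/\Im\theta$. By Poisson summation modulo $\ell r$ and the Chinese remainder theorem, our sum equals
\[
\frac{Q}{\ell^2r}\sum_{k\ne0}F_r(k)\psi(k)\,\check W\left(\frac{QN(k)}{\ell^2r^2}\right),\qquad
\check W(y)=c_0\int_0^\infty W(x)J_0(2c_0\sqrt{xy})\,\dif x .
\]
Integration by parts gives $\check W(y)\ll_A(T^2/y)^A$ for $A\geq 0$, so we may discard the terms with $N(k)>K$. For $\Re s>0$, the Mellin transform of $\check W$ is
\[
c_0^{1-2s}\frac{\Gamma(s)}{\Gamma(1-s)}\int_0^\infty W(x)x^{-s}\,\dif x .
\]
At $s=\frac12+it$ this is $\ll_jT^{j-1}(1+|t|)^{-j}$ for each $j\ge1$. Mellin inversion on this line gives the result.
\end{proof}

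\section{Large sieve inequalities}

For $Q,M\ge1$, let $\Delta(Q,M)$ be the least constant such that
\[
\sum_{\substack{n\in\NN\\ N(n)\le Q}}\Bigg|\sumstar_{m\le M}a_m\psi_m(n)\Bigg|^2\le\Delta(Q,M)\|a\|^2
\]
for all complex numbers $a_m$. We quote the following bounds.

\begin{lemma}\label{known}
We have $\Delta(Q,M)\ll(QM)^\eps\min\big(Q^{1+2/\ell}+M,\ Q^{1+1/\ell}+Q^{1/2}M\big)$.
\end{lemma}

These are the first two estimates in \cite[Theorem 1.4]{BY} for $\ell=3$, and in \cite[Lemma 2.10]{GZ2} for $\ell=4$. The cubic case rests on Heath-Brown's large sieve \cite{HB2}. The estimates are stated there for $\chi_n(m)$ in dyadic ranges. The form above follows from \eqref{recip} on splitting $m$ into classes modulo $\ell$.

\subsection{Points of the projective line}

\begin{lemma}\label{projective}
If the numbers $b_n$ are supported on primitive $n\in\OO$ with $N(n)\le Q$, then
\[
\sumstar_{m\le M}\Big|\sum_nb_n\psi_m(n)\Big|^2\ll(QM)^\eps(Q+M^2)\|b\|^2 .
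\]
\end{lemma}

\begin{proof}
Write $n=x+y\theta$. We shall use only \eqref{meanzero} and the factorization $\psi_m=\prod_{p\mid m}\psi_p$. These are unaffected by interchanging $x$ and $y$ or by changing the sign of $n$. After dividing the support into $O(\log2Q)$ sets, we may therefore assume that
\[
|x|\le y,\qquad H\le y\le\tfrac{19}{18}H,\qquad\text{where } 1\le H\ll Q^{1/2}.
\]
All matrices below are indexed by pairs $n,n'$ of such primitive points. We put $k=xy'-x'y$, which vanishes only when $n=n'$. Set $U=2H+M$ and $Z=U^5$.

\emph{Step 1: a divisor identity.} Let $\phi(z)=z/(1+z)^2$. For $z\ge0$ define
\[
v(z)=1-\sum_{j\ge1}\frac{\phi(z/j)}{j}=1-z\sum_{j\geq1}\frac1{(j+z)^2}=1-z\int_0^\infty\frac{te^{-zt}}{e^t-1}\,\dif t.
\]
Integration by parts gives
\[
v(z)=\int_0^\infty e^{-zt}\nu(t)\,\dif t,\qquad \nu(t)=-\frac{\dif}{\dif t}\,\frac{t}{e^t-1},
\]
and $\nu$ is continuous and positive on $[0,\infty)$. Thus $(-1)^jv^{(j)}>0$ for all $j\ge0$. Moreover
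\begin{equation}\label{vbounds}
0\le1-v(z)\le\min(1,2z),\qquad v(z/2)-v(z)\gg1/z\quad(z\ge1),
\end{equation}
the last bound coming from the range $1/z\le t\le2/z$.

Let $c_q(k)$ be the Ramanujan sum, so that $\one_{d\mid k}=d^{-1}\sum_{q\mid d}c_q(k)$. For $k\ne0$ and $A>0$ we obtain
\[
\sum_{d\mid k,\ d>0}\phi(A/d)=\sum_{q\ge1}\frac{c_q(k)}q\big(1-v(A/q)\big),
\]
with absolute convergence since $|c_q(k)|\le|k|$. As $\phi(z)=\phi(1/z)$, the substitution $d\mapsto|k|/d$ shows that the left side is unchanged when $A$ is replaced by $|k|/A$. Hence
\begin{equation}\label{delta}
\sum_{q\ge1}\frac{c_q(k)}q\left(v\left(\frac{|k|}{qA}\right)-v\left(\frac Aq\right)\right)=0\qquad(k\neq0).
\end{equation}

\emph{Step 2: arithmetic positivity.} For $q\le Z$ define the matrix
\[
K_q(n,n')=c_q(k)\prod_{p\le Z}\left(1+\frac{\one_{p\mid k}}{p-1}\right).
\]
It is an entrywise product over $p\le Z$. If $p^a\,\|\,q$, the factor at $p$ is
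\[
1+\frac{\one_{p\mid k}}{p-1},\qquad (p+1)\one_{p\mid k}-1,\qquad\text{or}\qquad\frac{p^a}{p-1}\big(p\one_{p^a\mid k}-\one_{p^{a-1}\mid k}\big),
\]
according as $a=0$, $a=1$ or $a\ge2$. Now $p^a\mid k$ if and only if $n$ and $n'$ have the same image in $\mathbb{P}^1(\mz/p^a\mz)$. There are $p+1$ points modulo $p$, and for $a\ge2$ each point modulo $p^{a-1}$ has $p$ lifts modulo $p^a$. By Cauchy's inequality, each factor is positive semidefinite. By Schur's product theorem, so is $K_q$.

If $p\nmid\ell$ and $\beta$ is any function on $\mathbb{P}^1(\mathbb{F}_p)$, then subtracting the mean of $\beta$ and using \eqref{meanzero} gives
\[
\Big|\sum_z\beta(z)\psi_p(z)\Big|^2\le(p+1)\sum_z|\beta(z)|^2-\Big|\sum_z\beta(z)\Big|^2 .
\]
So the factor with $a=1$ exceeds $\psi_p(n)\overline{\psi_p(n')}$ by a positive semidefinite matrix. The factor with $a=0$ exceeds $1$ in the same sense. For square-free $m\le Z$ prime to $\ell$, Schur's theorem therefore gives
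\begin{equation}\label{bessel}
\Big|\sum_nb_n\psi_m(n)\Big|^2\le\sum_{n,n'}b_n\overline{b_{n'}}K_m(n,n').
\end{equation}

\emph{Step 3: comparison of norms.} Put $z_q=U/q$ and $\gamma_q=q^{-1}(v(z_q/2)-v(z_q))>0$. Let $\Gamma$ be the operator norm of $\sum_{q\le Z}\gamma_qK_q$. By \eqref{vbounds} we have $\gamma_q\gg1/U$ for $q\le U$. In view of \eqref{bessel}, it suffices to prove that $\Gamma\ll U\log^2U$.

Write $\rho=y/H$ and $\rho'=y'/H$, and consider the real symmetric matrix
\[
G(n,n')=\sum_{q\le Z}\frac{K_q(n,n')}q\left(v\left(\frac{|k|}{qU\rho\rho'}\right)-v(z_q\rho\rho')\right).
\]
By \eqref{vbounds}, its diagonal entries are $\ll\log Z\sum_{q\le Z}\min(1,U/q)\ll U\log^2U$. Off the diagonal we have $0<|k|\ll U^2$. There \eqref{delta} with $A=U\rho\rho'$ replaces the sum by its tail $q>Z$, which shows that the entries are $O(U^3Z^{-1}\log Z)$. There are $O(U^2)$ points, so $\|G\|\ll U\log^2U$.

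We decompose $G=G_1+\sum_{q\le Z}\gamma_qK_q-G_2$, where
\begin{align*}
G_1(n,n')&=\sum_{q\le Z}\frac{K_q(n,n')}q\left(v\left(\frac{H^2}{qU}\Big|\frac xy-\frac{x'}{y'}\Big|\right)-v(z_q/2)\right),\\
G_2(n,n')&=\sum_{q\le Z}\frac{K_q(n,n')}q\big(v(z_q\rho\rho')-v(z_q)\big).
\end{align*}
The first argument of $v$ in $G_1$ is at most $2H^2/(qU)\le z_q/2$. The even function $\max(v(|u|)-v(z_q/2),0)$ has compact support and is convex for $u\ge0$. It is therefore positive definite, by P\'olya's criterion. By Step 2 and Schur's theorem, $G_1$ is positive semidefinite.

For $G_2$, Taylor's formula gives
\[
G_2(n,n')=\sum_{j\ge1}(\rho\rho'-1)^j\sum_{q\le Z}\beta_{q,j}K_q(n,n'),\qquad\beta_{q,j}=\frac{z_q^jv^{(j)}(z_q)}{j!\,q}.
\]
The derivatives of $v$ alternate in sign, so $\gamma_q=\sum_{j\ge1}2^{-j}|\beta_{q,j}|$. In particular $|\beta_{q,j}|\le2^j\gamma_q$. Since each $K_q$ is positive semidefinite, the inner sum has norm at most $2^j\Gamma$. Entrywise multiplication by $\rho\rho'-1=(\rho-1)\rho'+(\rho'-1)$ multiplies operator norms by at most $1/6$. Thus $\|G_2\|\le\sum_{j\ge1}3^{-j}\Gamma=\Gamma/2$. It follows that $\Gamma/2\le\|G\|\ll U\log^2U$, as required.
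\end{proof}

\subsection{Amplification}

\begin{lemma}\label{disc}
For $Q,M\ge1$ we have
\[
\sum_{\substack{k\in\OO\\0<N(k)\le Q}}\Bigg|\sumstar_{m\le M}a_m\psi_m(k)\Bigg|^2\ll(QM)^\eps\big(Q+Q^{1/2}M^{7/6}\big)\|a\|^2 .
\]
\end{lemma}

\begin{proof}
Write $k=hn$ with $h\in\HH$ and $n\in\NN$, and absorb $\psi_m(h)$ into $a_m$. By \eqref{Hsum} it suffices to show that
\begin{equation}\label{Deltabound}
\Delta(Q,M)\ll(QM)^\eps\big(Q+Q^{1/2}M^{7/6}\big).
\end{equation}
For $Q\ge M^2$ this follows from Lemma \ref{projective} by duality. For $Q\le M^{\ell/3}$ we have $Q^{1+1/\ell}\le Q^{1/2}M$, and it follows from Lemma \ref{known}. So suppose that $M^{\ell/3}<Q<M^2$, with $M$ large.

Take an extremal sequence $a$ for $\Delta=\Delta(Q,M)$ with $\|a\|=1$, and write $A(k)=\sum_m a_m\psi_m(k)$. Put $R=M^\eps(M^2/Q)^{1/\ell}$. Let $\varpi$ run over the primary primes whose norm is a rational prime in $(R,2R]$. For each $n$ occurring in $\Delta$, there are $\gg R/\log R$ such primes with $N(\varpi)\nmid N(n)$. For these, the elements $n\varpi^\ell$ are primitive and determine the pair $(n,\varpi)$. Also
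\[
A(n)=A(n\varpi^\ell)+\sum_{N(\varpi)\mid m}a_m\psi_m(n).
\]
We take squares of absolute values and sum over these pairs. We apply the dual form of Lemma \ref{projective} to the first term and the definition of $\Delta$ to the second. Each $m$ is divisible by $N(\varpi)$ for $O(\log M)$ primes $\varpi$, so
\[
\frac R{\log R}\,\Delta\ll M^\eps\big(QR^\ell+M^2\big)+\Delta\log M .
\]
The last term can be absorbed on the left. This gives $\Delta\ll Q^{1/\ell}M^{2-2/\ell+\eps}$, which implies \eqref{Deltabound} for both values of $\ell$ because $Q>M^{\ell/3}$.
\end{proof}

\subsection{Short intervals}

\begin{lemma}\label{annulus}
For $Q,M\geq1$ and $0<Y\le Q$ we have
\[
\sum_{\substack{n\in\OO\\ Q\le N(n)\le Q+Y}}\Bigg|\sumstar_{m\le M}a_m\psi_m(n)\Bigg|^2\ll(QM)^\eps\big(Y+Q^{1/2}M^{7/6}\big)\|a\|^2 .
\]
\end{lemma}

\begin{proof}
If $Q<M^2$, this follows from Lemma \ref{disc}. Otherwise we may enlarge $Y$ so that $Q^{1/2}M\le Y\le Q$. Put $T=Q/Y$, $Z=2QM^2$ and $K=Z^\eps M^2$, and set $a_m=0$ outside the range of summation. Majorize the interval by $W(N(n)/Q)$, where $W\ge0$ is a weight of scale $T$ supported on an interval of length $O(1/T)$, and open the square. The diagonal contributes $O(Z^\eps Y\|a\|^2)$.

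Write the remaining pairs as $gm_1,gm_2$, with $(m_1,m_2)=1$ and $r=m_1m_2>1$. Put $\psi=\psi_{m_1}\overline\psi_{m_2}$. Then $\psi_{gm_1}(n)\overline{\psi_{gm_2}(n)}=\psi(n)\one_{(n,g)=1}$. M\"obius inversion over the ideals $(c)$ of $\OO$ dividing $g$ turns the sum over $n$ into
\[
\sum_{(c)\mid g}\mu_\OO(c)\psi(c)\sum_{n\in\OO}\psi(n)W\left(\frac{N(c)N(n)}Q\right).
\]
We have $N(c)\le g^2\le Q$ and $r^2T^2N(c)/Q\le M^2$. So Lemma \ref{poisson} applies to the inner sum with our value of $K$ and with $F=1$. In this case $F_r$ does not depend on $r$. The error terms are negligible.

In the dual expression we restore the terms $m_1=m_2=1$, at a cost of $O(Z^\eps Q^{1/2}K^{1/2}\|a\|^2)$. We then detect $(m_1,m_2)=1$ by a sum of $\mu(j)$ over common divisors $j$. The result is
\[
\ll Q^{1/2}\sum_{g,j}\sum_{(c)\mid g}\int_\mr|\omega(t)|\sum_{0<N(k)\le K}\frac{|D(k,t)D(k,-t)|}{N(k)^{1/2}}\,\dif t,
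\]
where $D(k,t)=\sum_{j\mid m}a_{gm}m^{2it}\psi_m(c)\psi_m(k)$. By Cauchy's inequality and Lemma \ref{disc} on dyadic ranges, the sum over $k$ is
\[
\ll Z^\eps\big(K^{1/2}+M^{7/6}\big)\sum_{j\mid m}|a_{gm}|^2.
\]
Since $\int|\omega|\ll\log2T$, the divisor bound completes the proof.
\end{proof}

By a \emph{polynomial of length $M$} we mean a function $A(n)=\sum_{m\ll M}a_mm^{-1/2}\psi_m(n)$, where $m$ need not be square-free. Suppose that $|a_m|\le1$. Write $m=m_0s^2$ with $m_0$ square-free, and apply Minkowski's inequality to the sum over $s$, which carries the weight $1/s$. For any set $\mathcal R\subset\NN$ with norms in $[Q,Q+Y]$, where $Y\le Q$, Lemmas \ref{annulus} and \ref{known} give
\begin{align}
\sum_{n\in\mathcal R}|A(n)|^2&\ll(QM)^\eps\big(Y+Q^{1/2}M^{7/6}\big),\label{short}\\
\sum_{n\in\mathcal R}|A(n)|^2&\ll(QM)^\eps\big(Q^{5/3}+M\big).\label{long}
\end{align}

\begin{lemma}\label{moment}
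Let $\mathcal R$ be as above, let $\xi$ be a Dirichlet character modulo $L$, and put $\xi_n(m)=\xi(m)\psi_m(n)$. Suppose that $\xi_n$ is non-principal for each $n\in\mathcal R$. Then, for real $t$ and $C=QL(1+|t|)$,
\[
\sum_{n\in\mathcal R}\big|L(\tfrac12+it,\xi_n)\big|^2\ll C^\eps\big(Y+Q^{1/2}C^{7/12}\big).
\]
\end{lemma}

\begin{proof}
Let $q\ll QL$ be the modulus of $\xi_n$, and let $\xi_n^*$ be the primitive character inducing it. Put $M=C^{1/2+\eps}$. The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and partial summation give
\[
L(\tfrac12+it,\xi_n)\ll C^\eps\max_{x\le M}\Big|\sum_{m\le x}\xi_n^*(m)m^{-1/2-it}\Big|.
\]
Factor out the part $m_0$ of $m$ composed of primes dividing $q$. Since $\sum m_0^{-1/2}\ll q^\eps$, we may replace $\xi_n^*$ by $\xi_n$ in this bound. The maximum is then
\[
\ll\int_{-1/2}^{1/2}\Big|\sum_{m\le M}\xi(m)e(m\alpha)m^{-1/2-it}\psi_m(n)\Big|\min(M,|\alpha|^{-1})\,\dif\alpha .
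\]
The lemma follows from Minkowski's inequality and \eqref{short}.
\end{proof}

\section{Estimation of sums over primes}

For a Dirichlet character $\xi$, a real number $t$ and a non-zero $k\in\OO$, put
\[
E(k;\xi,t)=\sum_p\frac{\log p}{p^{1/2+it}}\,\xi(p)\psi_p(k)V(p).
\]

\begin{proposition}\label{primes}
Suppose that $2\le P\le X$ and that $V(m)=0$ for $m>P$. Let $\xi$ have modulus $L$, let $1\le Q\le P^{9/7}$, and put $Y=\min(Q,(QP)^{1/2})$ and $C=QL(1+|t|)$. Then
\[
\sum_{Q\le N(k)\le Q+Y}|E(k;\xi,t)|\ll(XC)^\eps Q^{1/2}\big(P^\vartheta+P^{1/4}C^{7/24}\big),
\]
where $\vartheta=7/12$ if $Q\le P$, and $\vartheta=3/5$ if $Q>P$.
\end{proposition}

\begin{proof}
Throughout the proof we suppress factors $(XC)^\eps$.

Write $k=hn$ with $h\in\HH$ and $n\in\NN$. Fixing $h$ replaces $Q$ by $Q'=Q/N(h)$ and $Y$ by $Y/N(h)\le\min(Q',(Q'P)^{1/2})$. It replaces $\xi$ by a character modulo $\ell^2LN(h)$, so $C$ changes by a bounded factor. If $Q'<1$, only $n=1$ can occur, and the trivial bound $E\ll P^{1/2}$ suffices. By \eqref{Hsum}, it is therefore enough to prove the estimate with $k=n$ restricted to $\NN$.

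If $\xi_n$ is principal, then $N(n)$ is the part of the conductor of $\xi$ prime to $\ell$. There are $O(Q^\eps)$ such $n$, and we bound their terms trivially. Let $\mathcal R$ be the set of the remaining $n$. We may replace $\log p$ by the von Mangoldt function, since the higher prime powers contribute $\ll Y\le(QP)^{1/2}$ in total.

Let $\mu_0$ and $\Lambda_0$ be the restrictions of $\mu$ and $\Lambda$ to $[1,P^{1/2}]$. On $[1,P]$, Vaughan's identity reads
\[
\Lambda=\Lambda_0+\mu_0*\log-\mu_0*\Lambda_0*1 .
\]
Split the variables carrying $\mu_0$ and $\Lambda_0$ into dyadic intervals. Split the variable carrying $\log$ or $1$ by a smooth dyadic partition of unity. Discard the boxes on which the product of the variables always exceeds $P$, and then separate the variables by \eqref{Vdef}. The last step shifts $t$ by $2\pi x/\log X$. This is harmless, as $f$ decays rapidly and our bounds grow polynomially in $t$. We are left with $O(\log^3X)$ sums
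\[
\Sigma=Q^{-1/2}\sum_{n\in\mathcal R}|A_1(n)A_2(n)A_3(n)|,
\]
and we must show that $\Sigma\ll P^\vartheta+P^{1/4}C^{7/24}$. Here $A_i$ is a polynomial of length $M_i\ge1$ with coefficients $O(\log X)$, a missing factor being taken as $1$. We have
\[
M_1,M_2\le P^{1/2},\qquad M_1M_2M_3\ll P,
\]
and $A_3$, if present, is a smoothly weighted sum of $\xi_n(m)m^{-1/2-it}$ over $m\asymp M_3$. Products of boundedly many $A_i$ are polynomials with coefficients $O(X^\eps)$. By \eqref{short}, any such polynomial $A$ of length $M$ satisfies
\begin{equation}\label{normalized}
Q^{-1/2}\sum_{n\in\mathcal R}|A(n)|^2\ll\min(Q,P)^{1/2}+M^{7/6}.
\end{equation}

\emph{Case 1: $M_3>P^{4/7}$.} Mellin inversion gives
\[
A_3(n)\ll\log X\int_\mr\big|L(\tfrac12+it+iu,\xi_n)\big|\frac{\dif u}{(1+|u|)^{10}} .
\]
By Lemma \ref{moment}, $Q^{-1/2}\sum|A_3|^2\ll P^{1/2}+C^{7/12}$. The polynomial $A_1A_2$ has length $P^{3/7}$, so $Q^{-1/2}\sum|A_1A_2|^2\ll P^{1/2}$ by \eqref{normalized}. Cauchy's inequality gives $\Sigma\ll P^{1/2}+P^{1/4}C^{7/24}$.

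\emph{Case 2: $P^{3/7}\le M_i\le P^{4/7}$ for some $i$.} The product of the other two factors has length $P/M_i\ge P^{3/7}$. Cauchy's inequality and \eqref{normalized} give
\[
\Sigma\ll M_i^{7/12}(P/M_i)^{7/12}=P^{7/12}.
\]

\emph{Case 3: $M_i<P^{3/7}$ for all $i$, and $Q\le P$.} Relabel the factors so that $M_3$ is the smallest length. Then $M_3\ll P^{1/3}$. We apply H\"older's inequality to
\[
|A_1A_2A_3|=\big(|A_1|^2\big)^{3/8}\big(|A_2|^2\big)^{3/8}\big(|A_3|^2\big)^{1/8}\big(|A_1A_2A_3^3|^2\big)^{1/8}.
\]
We use \eqref{normalized} for the first three factors and \eqref{long} for the last, which has length $PM_3^2$. This gives $\Sigma\ll B(Q)$, where
\begin{multline*}
B(Q)=\big(Q^{1/2}+M_1^{7/6}\big)^{3/8}\big(Q^{1/2}+M_2^{7/6}\big)^{3/8}\\
\times\big(Q^{1/2}+M_3^{7/6}\big)^{1/8}\big(Q^{7/6}+Q^{-1/2}PM_3^2\big)^{1/8}.
\end{multline*}
Since $\log B(Q)$ is a convex function of $\log Q$, we need only check the endpoints:
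\[
B(1)\ll(M_1M_2)^{7/16}M_3^{19/48}P^{1/8}\ll P^{9/16},\qquad B(P)\ll P^{7/16}P^{7/48}=P^{7/12}.
\]
As $9/16<7/12$, we get $\Sigma\ll P^{7/12}$.

\emph{Case 4: $M_i<P^{3/7}$ for all $i$, and $P<Q\le P^{9/7}$.} Here we use
\[
|A_1A_2A_3|=\big(|A_1^2A_2^2A_3^2|^2\big)^{1/10}\prod_{i=1}^3\big(|A_i|^2\big)^{3/10}.
\]
H\"older's inequality, \eqref{long} and \eqref{normalized} give
\[
\Sigma\ll\big(Q^{7/6}+Q^{-1/2}P^2\big)^{1/10}P^{9/20}\ll P^{3/20+9/20}=P^{3/5}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{smooththm} and Theorem \ref{sharpthm}}

Choose $\sigma\ge4/5$ and $\delta>0$ such that $\hat f$ is supported in $[-\sigma+\delta,\sigma-\delta]$. We may take $\sigma<6/7$ in Theorem \ref{smooththm} and $\sigma<5/6$ in Theorem \ref{sharpthm}. Put $P=X^\sigma$, so that $X\le P^{5/4}$.

The family $\FF_\ell$ is closed under conjugation. By Lemma \ref{count}, the sum over squares of primes in Lemma \ref{explicit}, when summed over the family, is $O(X^{1/2+\eps}P^{1/2})=O(X)$. Both theorems will thus follow from the estimate
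\begin{equation}\label{goal}
\mathcal S:=\sum_{n\in\NN}\Phi\left(\frac{N(n)}X\right)\sum_{p\nmid\ell}\frac{\log p}{\sqrt p}\,\chi_n(p)V(p)\ll X .
\end{equation}

We insert \eqref{sieve} and \eqref{recip}, and detect the class of $p$ modulo $\ell$ by characters. The contribution of a given $d$ is then a combination, with bounded coefficients, of $O(1)$ sums $\mathcal B(\Phi)$, where
\[
\mathcal B(W)=\sum_{n\in\OO}F(n)W\left(\frac{N(n)}Q\right)E(n;\xi,0),\qquad Q=\frac X{N(d)} .
\]
Here $1\ll Q\le X$, the function $F$ is as in Lemma \ref{poisson}, and $\xi$ has modulus $L\ll(X/Q)^{1/2}$.

We shall use Proposition \ref{primes} summed over dyadic ranges. After enlarging $P$ by a constant factor if necessary, it gives, for $1\ll K\ll P$,
\begin{equation}\label{dyadic}
\sum_{0<N(k)\le K}\frac{|E(k;\xi,t)|}{N(k)^{1/2}}\ll X^\eps\Big(P^{7/12}+P^{1/4}\big(KL(1+|t|)\big)^{7/24}\Big)(1+|t|)^\eps .
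\end{equation}
We also note that $(XP)^{1/2}\le P^{9/8}$, so that
\begin{equation}\label{conductor}
P^{1/4}\big((XP)^{1/2}\big)^{7/24}\le P^{37/64}\le P^{7/12}.
\end{equation}

\subsection{The range $Q\le P$}
Here $QL\ll(XP)^{1/2}$. We take absolute values and apply \eqref{dyadic} with $K\asymp Q$ and $t=0$. By \eqref{conductor}, for either choice of $\Phi$,
\begin{equation}\label{small}
\mathcal B(\Phi)\ll X^\eps Q^{1/2}P^{7/12}.
\end{equation}

\subsection{The range $Q>P$}
Put $T=(Q/P)^{1/2}$, and let $W$ be a weight of scale $T$. The primes that occur satisfy $p\le PX^{-\delta}$, so $p^2T^2/Q\le PX^{-2\delta}$. We may therefore apply Lemma \ref{poisson} with $r=p$, $Z=X$ and $K=P$. We again detect the class of $p$ modulo $\ell$ by characters, and obtain
\[
\mathcal B(W)\ll1+Q^{1/2}\sum_{\eta\bmod\ell}\int_\mr|\omega(t)|\sum_{0<N(k)\le P}\frac{|E(k;\xi\eta,-2t)|}{N(k)^{1/2}}\,\dif t .
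\]
For fixed $a>0$ we have $\int|\omega(t)|(1+|t|)^a\,\dif t\ll T^a$. Also $PLT\ll(XP)^{1/2}$. Hence \eqref{dyadic} and \eqref{conductor} give
\begin{equation}\label{large}
\mathcal B(W)\ll X^\eps Q^{1/2}P^{7/12}.
\end{equation}

A fixed smooth $\Phi$ is a weight of scale $T$, so \eqref{large} applies to it. Suppose instead that $\Phi=\one_{[1,2]}$. Choose a weight $W$ of scale $T$ with $0\le W\le\Phi$ and with $W=1$ on $[1+\frac1{3T},2-\frac1{3T}]$. In $\mathcal B(\Phi-W)$ the norms lie in two subintervals of $[Q,2Q]$, each of length less than $Q/T=(QP)^{1/2}$. For large $X$ we have $2Q\le P^{9/7}$, and $QL\ll X$. Proposition \ref{primes} and \eqref{large} now give
\begin{equation}\label{sharp}
\mathcal B(\one_{[1,2]})\ll X^\eps Q^{1/2}\big(P^{3/5}+P^{1/4}X^{7/24}\big).
\end{equation}

\subsection{Conclusion}
We sum over $d$ by means of \eqref{Hsum}. For smooth $\Phi$, the bounds \eqref{small} and \eqref{large} give
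\[
\mathcal S\ll X^{1/2+7\sigma/12+\eps}.
\]
This implies \eqref{goal} when $\sigma<6/7$, and proves Theorem \ref{smooththm}. For $\Phi=\one_{[1,2]}$, the bounds \eqref{small} and \eqref{sharp} give
\[
\mathcal S\ll X^{1/2+3\sigma/5+\eps}+X^{19/24+\sigma/4+\eps}.
\]
Both exponents are less than $1$ when $\sigma<5/6$ and $\eps$ is small. This proves Theorem \ref{sharpthm}. \qed

\section{Notes}\label{notes}

The natural goal is the interval $(-1,1)$ without GRH, and we have not proved it. For smooth weights it would follow from the bound $\Delta(Q,M)\ll(QM)^\eps(Q+M)$. Indeed, Cauchy's inequality would then bound the left side of \eqref{dyadic} by $X^\eps P^{1/2}$.

The critical configuration in Case 3 of Proposition \ref{primes} has $Q=P$ and three factors of length $P^{1/3}$. The mean value estimates used here allow such a polynomial to have size $P^{1/12}$ at $P^{5/6}$ characters. This would saturate both its second moment in \eqref{short} and its tenth moment in \eqref{long}. To pass $6/7$ by the present method, one would have to rule out this configuration.

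\end{document}
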